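\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\BB}{{\mathbb{B}}}
\newcommand{\BH}{{\mathbb{H}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BS}{{\mathbb{S}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\CH}{{\mathcal{H}}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\Cr}{\operatorname{Cr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bfseries A short proof of the phase transition\\ for fat Poisson cylinders in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Betken, Broman, Gusakova and Th\"ale showed that the union of a Poisson process of fat cylinders in hyperbolic space has a non-trivial connectivity threshold. We give a short, self-contained proof of their theorem. In the Klein model a fat cylinder is a straight Euclidean cylinder, and one distance identity supplies all the geometry we need. The two phases then follow from a union bound and from a quadratic recursion in the manner of Gou\'er\'e. No result on random fractals is used. The argument also shows that at intensity $\lambda$ the union is connected with probability $O(\lambda)$.
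\end{abstract}

\section{Introduction}

In continuum percolation one scatters random sets in space and asks how the connectivity of their union depends on their density. For bounded sets in Euclidean space the theory is classical, see \cite{MeesterRoy}, and hyperbolic counterparts are treated in \cite{BenjaminiSchramm,Tykesson}. Unbounded sets are harder to handle, because a single one can link regions that are far apart. Broman and Tykesson \cite{BT} found a connectivity phase transition for the unit neighbourhoods of Poisson lines in hyperbolic space. Betken, Broman, Gusakova and Th\"ale \cite{BBGT} then obtained one for ``fat'' cylinders, which widen towards infinity and reach the ideal boundary in two open caps. The aim of this paper is to give a simpler proof of the latter result.

Throughout, $d\geq 2$. Let $\BH^d$ be hyperbolic space of curvature $-1$, with distance $d_h$ and a fixed origin $o$. Let $A_h(d,1)$ be its space of lines and $\mu^h$ the isometry invariant measure on $A_h(d,1)$, normalized as in \eqref{eq:mu} below. Every line $L$ is orthogonal to exactly one totally geodesic hypersurface $H$ through $o$. If $x$ is the point where they meet, the \emph{fat cylinder} around $L$ is
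\[
\cc_L:=\bigcup\big\{L'\in A_h(d,1): L'\perp H,\ d_h(L'\cap H,x)<1\big\}.
\]
Given $\lambda>0$, we write $\Psi_\lambda$ for a Poisson process of lines with intensity measure $\lambda\mu^h$, and put
\[
\CC_\lambda:=\bigcup_{L\in\Psi_\lambda}\cc_L .
\]
The result we reprove is \cite[Theorem 1.1]{BBGT}.

\begin{theorem}\label{thm:main}
There is a critical intensity $0<\lambda_c<\infty$ with these two properties:
\begin{itemize}
\item[(i)] $\BP(\CC_\lambda\text{ is connected})<1$ whenever $0<\lambda<\lambda_c$;
\item[(ii)] $\BP(\CC_\lambda\text{ is connected})=1$ whenever $\lambda>\lambda_c$.
\end{itemize}
\end{theorem}

The only earlier proof we know of is the one in \cite{BBGT}. It computes the centres and radii of the boundary caps in the Poincar\'e model and compares several cap processes. For part (i), the caps are projected to $\BR^{d-1}$ and dominated by a fractal ball model. That model is compared with Mandelbrot percolation through a domination theorem for finitely dependent fields. The conclusion then comes from the FKG inequality and an adaptation of Orzechowski's theorem on sheets \cite{O96}. As noted in \cite{BBGT}, connectedness at high intensity can also be deduced from \cite{BT}.

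Our proof differs in two ways. First, we use the Klein model, where the cap computations are replaced by the identity \eqref{eq:identity}. Second, we estimate crossing probabilities for the cylinders themselves, regarded as subsets of $\BR^d$. This needs neither translation nor scale invariance, so the auxiliary models and the couplings between them disappear. Besides textbook geometry, we use only the defining properties of Poisson processes and their behaviour under mappings and superposition \cite{LP}.

The probabilistic ideas have earlier sources. The recursion in Section \ref{sec:low}, including the removal of small scales to start the induction, adapts Gou\'er\'e's argument for stationary Boolean models \cite{G08}, \cite[Section 2]{G09}. We prove the version we need in full. The idea of covering the ideal boundary, and the union bound in Section \ref{sec:high}, come from \cite{BBGT}, which builds on \cite{Broman}. Monotonicity in $\lambda$ is obtained by superposition, as in \cite{BBGT,BT}. The Klein model has been used for Poisson hyperplanes, for instance in \cite{BGR}, and \eqref{eq:identity} expresses its classical relation to the hemisphere model \cite{CFKP}.

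We obtain the positivity of $\lambda_c$ in the following quantitative form.

\begin{theorem}\label{thm:low}
There is $K=K(d)\in(0,\infty)$ such that $\BP(\CC_\lambda\text{ is connected})\leq K\lambda$ for all $\lambda>0$.
\end{theorem}

Section \ref{sec:prelim} sets up the Klein model. In Section \ref{sec:induced} we estimate the size and the number of the cylinders, and reduce Theorem \ref{thm:main} to Theorem \ref{thm:low} and a covering statement, Theorem \ref{thm:cover}. The covering statement is proved in Section \ref{sec:high} and Theorem \ref{thm:low} in Section \ref{sec:low}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The scalar product $\langle\cdot,\cdot\rangle$, the norm $\|\cdot\|$, the open balls $B(z,t)$ and all closures are those of $\BR^d$. We put $\BB^d=B(o,1)$ and $\BS^{d-1}=\partial\BB^d$, and $\sigma$ is the uniform probability measure on $\BS^{d-1}$. All constants are positive, finite and depend only on $d$. Recall that
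\begin{equation}\label{eq:caps}
\begin{aligned}
\sigma(\BS^{d-1}\cap B(z,t))&\leq Ct^{d-1} &&\text{for } z\in\BR^d,\ t>0,\\
\sigma(\BS^{d-1}\cap B(z,t))&\geq ct^{d-1} &&\text{for } z\in\BS^{d-1},\ 0<t\leq 1.
\end{aligned}
\end{equation}
Recall also that for $0<t\leq R$, a sphere of radius $R$ can be covered by at most $C(R/t)^{d-1}$ balls of radius $t$ centred on it.

\subsection{Hyperbolic geometry}

The Klein model \cite[Section 6.1]{Ratcliffe} represents $\BH^d$ as $\BB^d$, with its usual topology and the distance
\begin{equation}\label{eq:klein}
\cosh d_h(x,y)=\frac{1-\langle x,y\rangle}{\sqrt{1-\|x\|^2}\,\sqrt{1-\|y\|^2}}.
\end{equation}
Hyperbolic lines are Euclidean chords, so the two notions of convexity agree. The totally geodesic hypersurfaces through $o$ are the sets $H_u=u^\perp\cap\BB^d$ with $u\in\BS^{d-1}$. By \eqref{eq:klein}, Euclidean reflection in $u^\perp$ is also the hyperbolic reflection in $H_u$. The line orthogonal to $H_u$ at $x$ is preserved by this reflection and does not lie in $H_u$. It is therefore the chord
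\[
L(u,x)=(x+\BR u)\cap\BB^d .
\]
With the normalization of \cite{BBGT}, the invariant measure is
\begin{equation}\label{eq:mu}
\mu^h(\,\cdot\,)=\int_{\BS^{d-1}}\int_{H_u}\mathbf{1}\{L(u,x)\in\cdot\,\}\,\cosh d_h(o,x)\;\CH^{d-1}(\dint x)\,\sigma(\dint u),
\end{equation}
where $\CH^{d-1}$ is hyperbolic volume on $H_u$. We regard $L(u,x)$ as oriented by $u$, and \eqref{eq:mu} as a measure on oriented lines. This leaves the law of $\CC_\lambda$ unchanged, since $\cc_L$ does not depend on the orientation.

For $L=L(u,x)$ the definition of the fat cylinder now reads
\[
\cc_L=Z_L\cap\BB^d,\qquad\text{where}\qquad Z_L:=\{y\in H_u: d_h(x,y)<1\}+\BR u .
\]
Both $Z_L$ and $\cc_L$ are open convex subsets of $\BR^d$. The half-length and the forward endpoint of the chord $L$ are
\[
r_L:=\sqrt{1-\|x\|^2}=\frac{1}{\cosh d_h(o,x)}\in(0,1],\qquad \xi_L:=x+r_Lu\in\BS^{d-1}.
\]
By compactness, a path in a union of cylinders is covered by finitely many of them. The connection events below can thus be expressed through finite chains of overlapping cylinders, and so are measurable.

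\subsection{Outline of the proof}

We show that $\cc_L$ has Euclidean diameter of order $r_L$ and that $Z_L$ contains a spherical cap of radius of order $r_L$. Near a given boundary point, each dyadic scale contributes a mean number of cylinders of order $\lambda$. For large $\lambda$ the caps therefore cover the sphere, and this connects all cylinders. For small $\lambda$ we consider a path across an annulus. Either it uses a cylinder of size comparable to the annulus, which is unlikely, or it produces two independent crossings at a smaller scale.

\section{The induced process on $\BS^{d-1}$}\label{sec:induced}

The first lemma compares a cylinder with two balls around the endpoint of its axis.

\begin{lemma}\label{lem:shape}
Every line $L$ satisfies
\[
\BS^{d-1}\cap B(\xi_L,r_L/2)\subset Z_L\qquad\text{and}\qquad \cc_L\subset B(\xi_L,5r_L).
\]
\end{lemma}

\begin{proof}
Write $L=L(u,x)$, $r=r_L$ and $\xi=x+ru$. Let $\eta=y+su\in\BS^{d-1}$ with $y\perp u$, and put $\delta=\|\xi-\eta\|$, so that $|r-s|\leq\delta$. Suppose that $s>0$. Then $y\in H_u$, and since $\delta^2=2-2\langle x,y\rangle-2rs$, formula \eqref{eq:klein} becomes
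\begin{equation}\label{eq:identity}
\cosh d_h(x,y)=1+\frac{\delta^2}{2rs}.
\end{equation}
We combine this with $3/2<\cosh 1<2$.

If $\eta\in\BS^{d-1}$ has $\delta<r/2$, then $s>r/2$ and $\delta^2<rs$. Hence $d_h(x,y)<1$, that is, $\eta\in Z_L$.

Now let $y\in H_u$ satisfy $d_h(x,y)<1$, and take $s=\sqrt{1-\|y\|^2}$. Then $\delta^2<2rs\leq 2r(r+\delta)$, which forces $\delta<3r$. So $y+su\in B(\xi,3r)$ and, by reflection, $y-su\in B(x-ru,3r)$. Both ends of the chord $L(u,y)$ thus lie in $B(\xi,5r)$, and so does the whole chord. The union of these chords is $\cc_L$.
\end{proof}

The second lemma counts the lines at a given place and scale.

\begin{lemma}\label{lem:count}
There are constants $c_1$ and $C_1$ such that:
\begin{itemize}
\item[(a)] $\mu^h\{L: r_L>t,\ \xi_L\in B(z,140t)\}\leq C_1$ for all $z\in\BR^d$ and $t>0$;
\item[(b)] $\mu^h\{L: t<r_L\leq 2t,\ \xi_L\in B(z,t/4)\}\geq c_1$ for all $z\in\BS^{d-1}$ and $0<t\leq 1/2$;
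\item[(c)] for every $\lambda>0$, almost surely $\BS^{d-1}\subset\overline{\CC_\lambda}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m(t)=\mu^h\{L:r_L>t\}$, which vanishes for $t\geq1$. For $0<t\leq 1$, polar coordinates in $H_u$ turn \eqref{eq:mu} into
\[
m(t)=(d-1)\kappa\int_0^{\operatorname{arcosh}(1/t)}\cosh h\,\sinh^{d-2}h\;\dint h
=\kappa\,(1-t^2)^{(d-1)/2}\,t^{-(d-1)},
\]
where $\kappa$ is the volume of the unit ball of $\BR^{d-1}$. A rotation about $o$ preserves $\mu^h$ and $r_L$, and rotates $\xi_L$. Hence, for Borel sets $A\subset\BS^{d-1}$,
\begin{equation}\label{eq:product}
\mu^h\{L: r_L>t,\ \xi_L\in A\}=m(t)\,\sigma(A).
\end{equation}
Part (a) follows from \eqref{eq:product}, \eqref{eq:caps} and $m(t)\leq\kappa t^{-(d-1)}$. Since $t^{d-1}m(t)$ is non-increasing, for $t\leq 1/2$ we have
\[
m(t)-m(2t)\geq \tfrac12 m(t)\geq \tfrac12\kappa\,(3/4)^{(d-1)/2}\,t^{-(d-1)},
\]
and (b) follows in the same way. Finally, $m(t)\to\infty$ as $t\to0$. By \eqref{eq:product}, each non-empty open subset of $\BS^{d-1}$ almost surely contains some $\xi_L$ with $L\in\Psi_\lambda$. Applying this to a countable base shows that these points are almost surely dense in $\BS^{d-1}$. They belong to $\overline{\CC_\lambda}$, which proves (c).
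\end{proof}

The high intensity phase rests on the following statement, proved in the next section.

\begin{theorem}\label{thm:cover}
If $\lambda>\lambda_1:=(d-1)(\log 2)/c_1$, then almost surely $\BS^{d-1}\subset\bigcup_{L\in\Psi_\lambda}Z_L$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorems \ref{thm:low} and \ref{thm:cover}]
Let $\Lambda$ be the set of all $\lambda>0$ for which $\CC_\lambda$ is almost surely connected, and let $\lambda_c=\inf\Lambda$. Then (i) holds by definition, and Theorem \ref{thm:low} gives $\lambda_c\geq 1/K>0$.

Suppose that the open set $\bigcup_{L\in\Psi_\lambda}Z_L$ contains $\BS^{d-1}$. By compactness it contains a shell $\{p:1-\varepsilon<\|p\|<1\}$, which then lies in $\CC_\lambda$. The shell is connected because $d\geq2$, and every cylinder is connected and meets it. So $\CC_\lambda$ is connected, and Theorem \ref{thm:cover} gives $\lambda_c\leq\lambda_1<\infty$.

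To prove (ii), let $\lambda>\lambda_c$ and choose $\lambda'\in\Lambda$ with $\lambda'<\lambda$. Realize $\Psi_\lambda$ by adding an independent Poisson process to $\Psi_{\lambda'}$. Almost surely $\CC_{\lambda'}$ is connected and, by Lemma \ref{lem:count}(c), its closure contains $\BS^{d-1}$. For every line $L$, the open neighbourhood $Z_L$ of $\xi_L$ then meets $\CC_{\lambda'}$. Since $\CC_{\lambda'}\subset\BB^d$, so does $\cc_L$. Thus every added cylinder meets $\CC_{\lambda'}$, and $\CC_\lambda$ is connected.
\end{proof}

\section{Proof of Theorem \ref{thm:cover}}\label{sec:high}

Fix $n\geq1$ and $z\in\BS^{d-1}$. For $t=2^{-1},\ldots,2^{-n}$ the sets of lines in Lemma \ref{lem:count}(b) are disjoint. So with probability at least $1-e^{-c_1\lambda n}$, one of them contains a line $L\in\Psi_\lambda$. For such a line,
\[
B(z,2^{-n-2})\subset B(z,t/4)\subset B(\xi_L,t/2)\subset B(\xi_L,r_L/2),
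\]
and Lemma \ref{lem:shape} gives $\BS^{d-1}\cap B(z,2^{-n-2})\subset Z_L$. We cover $\BS^{d-1}$ by at most $C2^{(d-1)(n+2)}$ balls of this form and obtain
\[
\BP\Big(\BS^{d-1}\not\subset\bigcup_{L\in\Psi_\lambda}Z_L\Big)\leq C\,2^{(d-1)(n+2)}e^{-c_1\lambda n}.
\]
For $\lambda>\lambda_1$ the right-hand side tends to $0$ as $n\to\infty$. \qed

\begin{remark}
As observed in \cite{BBGT}, the probability in Theorem \ref{thm:main}(i) is never zero. To see this, take $n=1$ above. The sphere is covered as soon as $\Psi_\lambda$ meets each of finitely many sets of positive measure, and this has positive probability for every $\lambda>0$.
\end{remark}

\section{Proof of Theorem \ref{thm:low}}\label{sec:low}

Let $\CC(s,t]$ be the union of the cylinders $\cc_L$ with $L\in\Psi_\lambda$ and $s<r_L\leq t$. For $z\in\BR^d$, $t>0$ and integers $k\geq0$, define
\[
\Cr_k(z,t):=\big\{\text{some path in }\CC(20^{-k}t,t]\text{ meets both }\partial B(z,t)\text{ and }\partial B(z,2t)\big\}
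\]
and
\[
p_k:=\sup_{z\in\BR^d,\ t>0}\BP(\Cr_k(z,t)).
\]
Note that $p_0=0$, because $\CC(t,t]$ is empty.

These events are local. A path joining the two spheres has a subpath that joins them inside $\overline{B(z,2t)}$. By Lemma \ref{lem:shape}, a cylinder with $r_L\leq t$ that meets this ball has $\xi_L\in B(z,7t)$. Therefore
\begin{equation}\label{eq:local}
\Cr_k(z,t)\text{ is unaffected by deleting all lines with }\xi_L\notin B(z,7t).
\end{equation}

We claim that, for a constant $N\geq1$ and all $k\geq 0$,
\begin{equation}\label{eq:recursion}
p_{k+1}\leq C_1\lambda+N^2p_k^2 .
\end{equation}
Fix $z$ and $t$. Choose deterministic sets $S_1\subset\partial B(z,20t)$ and $S_2\subset\partial B(z,40t)$, each with at most $N=N(d)$ points, such that the balls of radius $t$ around these points cover the respective spheres. Let $G$ be the event that no line of $\Psi_\lambda$ has both $r_L>t$ and $\xi_L\in B(z,140t)$. By Lemma \ref{lem:count}(a), $\BP(G^c)\leq C_1\lambda$.

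Suppose that $\Cr_{k+1}(z,20t)$ and $G$ both occur. By \eqref{eq:local}, the crossing can be made with lines having $\xi_L\in B(z,140t)$, and on $G$ all of these have $r_L\leq t$. So there is a path in $\CC(20^{-k}t,t]$ that meets $B(a,t)$ and $B(b,t)$ for some $a\in S_1$ and $b\in S_2$. Since $\|a-b\|\geq20t$, this path is contained in neither $B(a,2t)$ nor $B(b,2t)$. Hence $\Cr_k(a,t)$ and $\Cr_k(b,t)$ both occur. For each fixed pair $(a,b)$ these two events are independent by \eqref{eq:local}, as $B(a,7t)$ and $B(b,7t)$ are disjoint. Thus
\[
\BP(\Cr_{k+1}(z,20t))\leq \BP(G^c)+\sum_{a\in S_1}\sum_{b\in S_2}\BP(\Cr_k(a,t))\,\BP(\Cr_k(b,t))\leq C_1\lambda+N^2p_k^2 .
\]
Taking the supremum over $z$ and $t$ gives \eqref{eq:recursion}.

Put $K=4N^2C_1$. We may assume $K\lambda\leq1$, since otherwise the theorem is trivial. If $p_k\leq2C_1\lambda$, then \eqref{eq:recursion} gives $p_{k+1}\leq C_1\lambda(1+K\lambda)\leq2C_1\lambda$. As $p_0=0$, it follows that $p_k\leq2C_1\lambda$ for every $k$.

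Finally, fix $z$ with $\|z\|=3/2$. The open sets $B(z,1)$ and $\BR^d\setminus\overline{B(z,2)}$ contain the points $2z/3$ and $-2z/3$ of $\BS^{d-1}$, respectively. By Lemma \ref{lem:count}(c), $\CC_\lambda$ almost surely meets both sets. If $\CC_\lambda$ is connected then, being open, it contains a path from one to the other. This path is covered by finitely many cylinders, all with $0<r_L\leq1$, so $\Cr_k(z,1)$ occurs for some $k$. These events increase with $k$, and we conclude that
\[
\BP(\CC_\lambda\text{ is connected})\leq\lim_{k\to\infty}\BP(\Cr_k(z,1))\leq2C_1\lambda\leq K\lambda .
\]
This proves Theorem \ref{thm:low}, and with it Theorem \ref{thm:main}. \qed

\end{document}
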